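# A Coin-Tossing Proof that Robust Signature Moments Characterize Laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chevyrev and Oberhauser showed that the normalized signature is a universal and characteristic feature map on spaces of rough paths. We give a short proof that uses no Stone–Weierstrass theorem, no description of a dual space, and no duality between the two properties. The approximating functional is an expectation over finitely many coin tosses, and its error is bounded by the variance of a sample mean. We also give a normalization in closed form and recover the results on the associated kernel, one of which needs a correction in dimension one.

## 1. Introduction

A feature map $\Phi$ from a data space $\mathcal X$ to a Banach space is useful when

- **(A)** linear functionals of $\Phi$ approximate the continuous functions on $\mathcal X$,
- **(B)** the mean of $\Phi$ determines the distribution of the data.

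**Example 1 (one coin).** Take $\mathcal X=[0,1]$ with the monomials as features. Toss a coin of bias $x$ a total of $n$ times, and let $Z$ be the frequency of heads. Bernstein (1912) observed that $g(x)=\mathbb E_xf(Z)$ is a polynomial in $x$ that is close to the continuous function $f$ for large $n$. This gives (A), and (B) follows by integration. Since $g$ is an average of values of $f$, it also satisfies $|g|\le\sup|f|$.

**Path-valued data.** For a path $x$, the role of the monomials is played by the iterated integrals $\int dx^{\otimes m}$, which form the signature. They are unbounded, and their means need not determine the law of a random path. The main theorem of Chevyrev and Oberhauser (2022, Theorems 21 and 26), cited below as CO, says that a suitable rescaling
$$\Phi(x)=\Big(\lambda(x)^m\int dx^{\otimes m}\Big)_{m\ge0}$$
has properties (A) and (B) on the whole of pathspace, with no moment assumptions.

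**Where the difficulty lies.** Pathspace is not compact, and a function that approximates $f$ on a compact set may be very large elsewhere. CO handle this with three results: the Stone–Weierstrass theorem of Giles (1971) for the strict topology, Giles's identification of the dual space, and the equivalence of universality and characteristicness from Simon-Gabriel and Schölkopf (2018).

The shortest alternative we know is the classical argument behind Ethier and Kurtz (1986, Theorem 3.4.5). It applies Stone–Weierstrass on a compact set, composes the result with a cut-off, and then approximates the cut-off by polynomials. Later universality theorems for signatures also rest on a Stone–Weierstrass theorem, for example those of Cuchiero et al. (2026) and Cox et al. (2026).

### 1.1 Contribution

We show that Example 1 can be carried out directly on pathspace. Given a path $x$, we toss coins whose biases are finitely many features of $x$. We then pick the path in a fixed compact set whose features best match the outcome, evaluate $f$ there, and take the expectation. The result is a linear functional of $\Phi(x)$. It is close to $f$ on the compact set and, being an average, is bounded by $\sup|f|$ everywhere.

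This single construction replaces both approximation steps of the classical argument, including the proof of Stone–Weierstrass itself. Properties (A) and (B) each follow from it in a few lines. We obtain the theorem for every tensor normalization, every roughness $p\ge1$ and Banach-valued paths, with or without time parameterization. We use no result proved in CO. From rough path theory we import only the facts needed to define the spaces and maps in the statement.

**Earlier ideas.** The robust signature, and the observation that rescaling preserves the shuffle identity, are due to CO. The coins are Bernstein's. Inequality (1) below is the quadratic bound familiar from Korovkin's theorem (Korovkin, 1960). The statement of Lemma 2 is classical, and Stone–Weierstrass has other elementary proofs, such as that of Brosowski and Deutsch (1981). Our contribution is the direct proof by coins and nearest points, which we have not seen elsewhere, together with the normalization in Proposition 5 and the examples in Appendix B.

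### 1.2 Outline

Section 2 contains the coin-tossing argument. Section 3 constructs a normalization; it is needed only to show that one exists. Section 4 proves the main theorem, and Section 5 deduces the kernel version. The appendices concern regularity of measures and the comparison with weak convergence.

### 1.3 Notation

| Symbol | Meaning |
|---|---|
| $V$, $H$ | a real Banach space, a real Hilbert space |
| $E'$ | topological dual of $E$ |
| $\mathbf T(V)$ | sequences $\mathbf t=(\mathbf t^m)_{m\ge0}$, $\mathbf t^m\in V^{\otimes m}$, with $\Vert\mathbf t\Vert^2=\sum_m\Vert\mathbf t^m\Vert^2<\infty$ |
| $\mathbf T_1(V)$ | elements of $\mathbf T(V)$ with $\mathbf t^0=1$ |
| $\mathbf 1$ | the element $(1,0,0,\dots)$ |
| $\delta_c\mathbf t$ | the dilation $(c^m\mathbf t^m)_{m\ge0}$ |

Tensor powers are completed in norms with three properties:

- $\|u\otimes v\|\le\|u\|\|v\|$;
- permutations of the factors are isometries;
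- the tensor product of two bounded functionals is bounded.

These are the standard hypotheses under which the signature is known to be injective (Boedihardjo et al., 2016), so CO rely on them too. Hilbert spaces carry the Hilbert tensor norms.

## 2. Approximation in Non-compact Spaces

**Definition 1.** Let $\mathcal X$ be a topological space. The *strict topology* on $C_b(\mathcal X)$ is generated by the seminorms $f\mapsto\sup|\psi f|$. Here $\psi$ ranges over the bounded functions such that, for each $\epsilon>0$, we have $|\psi|<\epsilon$ outside some compact set. A finite signed Borel measure $\mu$ is *regular* if $|\mu|$ is inner regular with respect to compact sets.

In this section $\mathcal A\subset C_b(\mathcal X)$ is an algebra that contains the constants and separates points. In particular, $\mathcal X$ is Hausdorff.

**Lemma 2.** *Let $K\subset\mathcal X$ be compact and non-empty, let $f\in C(K)$, and let $\epsilon>0$. There is $g\in\mathcal A$ with*
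$$\sup_{\mathcal X}|g|\le\max_K|f|\qquad\text{and}\qquad\max_K|g-f|\le\epsilon .$$

**Proof.** For each $(x,y)\in K^2$, some $v\in\mathcal A$ satisfies $|f(x)-f(y)|<\epsilon/2+(v(x)-v(y))^2$. Indeed, take $v=0$ if $x=y$, and a large multiple of a separating function otherwise. The inequality persists near $(x,y)$. By compactness of $K^2$, there is therefore $u=(u_1,\dots,u_d)\in\mathcal A^d$ such that, in the Euclidean norm,
$$|f(x)-f(y)|\le\epsilon/2+|u(x)-u(y)|^2\qquad\text{for all }x,y\in K.\tag{1}$$

Choose $R>0$ with $|u_j|\le R$ on $\mathcal X$ for all $j$. Given $x\in\mathcal X$, let $Z_j$ be the mean of $n$ independent coins that show $\pm R$ with probabilities $\frac12(1\pm u_j(x)/R)$. Use independent coins for different $j$, and put $Z=(Z_1,\dots,Z_d)$. Each coin for $Z_j$ has mean $u_j(x)$ and variance at most $R^2$, so
$$\mathbb E_x|Z-u(x)|^2\le dR^2/n .$$

The vector $Z$ takes values in a finite grid that does not depend on $x$. For each grid point $z$, fix a point $y_z\in K$ that minimizes $|u(y)-z|$ over $y\in K$, and set
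$$g(x)=\mathbb E_xf(y_Z)=\sum_zf(y_z)\,\mathbb P_x(Z=z).$$
Each $\mathbb P_x(Z=z)$ is a polynomial in $u(x)$, so $g\in\mathcal A$. As an average of values of $f$, it satisfies $|g|\le\max_K|f|$ on all of $\mathcal X$.

If $x\in K$, minimality gives $|u(y_Z)-Z|\le|u(x)-Z|$, and hence $|u(y_Z)-u(x)|\le2|Z-u(x)|$. By (1),
$$|g(x)-f(x)|\le\epsilon/2+4dR^2/n,$$
which is at most $\epsilon$ for large $n$. ∎

**Corollary 3.**

1. *$\mathcal A$ is dense in $C_b(\mathcal X)$ for the strict topology.*
2. *If $\mu$ is regular and $\int g\,d\mu=0$ for all $g\in\mathcal A$, then $\mu=0$.*

**Proof.** 1. Finitely many weights are dominated by a single one, so fix $f\in C_b(\mathcal X)$, one weight $\psi$, and $\epsilon>0$. Choose a non-empty compact $K$ with $|\psi|<\epsilon$ off $K$, and apply Lemma 2 to $f|_K$. Then $|\psi(f-g)|$ is at most $\epsilon\sup|\psi|$ on $K$ and at most $2\epsilon\sup|f|$ off $K$.

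2. Suppose $\mu\ne0$, and let $\epsilon>0$ be small. By the Hahn decomposition and regularity, there are disjoint compact sets $K_\pm$ on which $\pm\mu\ge0$, and whose union $K$ satisfies $|\mu|(\mathcal X\setminus K)<\epsilon$. Apply Lemma 2 to the continuous function equal to $\pm1$ on $K_\pm$. This gives $\int g\,d\mu\ge(1-\epsilon)|\mu|(K)-\epsilon>0$, a contradiction. ∎

## 3. A Normalization in Closed Form

**Definition 4 (CO).** A *tensor normalization* is a continuous injection $\Lambda:\mathbf T_1(V)\to\mathbf T_1(V)$ with bounded image, of the form $\Lambda(\mathbf t)=\delta_{\lambda(\mathbf t)}\mathbf t$ with $\lambda(\mathbf t)>0$.

CO define $\lambda$ implicitly, as the root of a power series. A homogeneous gauge gives a formula instead. Let $N(\mathbf t)=\sup_{m\ge1}\|\mathbf t^m\|^{1/m}$, which is at most $\|\mathbf t\|$ on $\mathbf T_1(V)$.

**Proposition 5.** *The choice $\lambda(\mathbf t)=1/\big(2+2\max(1,N(\mathbf t))\big)$ defines a tensor normalization.*

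**Proof.** Since $N(\delta_c\mathbf t)=cN(\mathbf t)$, we have $N(\Lambda\mathbf t)=\theta(N(\mathbf t))$, where $\theta(r)=r/(2+2\max(1,r))$.

As $\theta<1/2$, we get $\|\Lambda\mathbf t\|^2\le\sum_m4^{-m}$. As $\theta$ is strictly increasing, $\Lambda\mathbf t$ determines $N(\mathbf t)$, hence $\lambda(\mathbf t)$, hence $\mathbf t$.

The function $\max(1,N(\mathbf t))=\sup_{m\ge1}\max(1,\|\mathbf t^m\|)^{1/m}$ is a supremum of $1$-Lipschitz functions, so $\lambda$ is continuous. Finally, for $b,c\in[0,\frac12]$ we have $|b^m-c^m|\le|b-c|$, and so $\|\delta_b\mathbf s-\delta_c\mathbf t\|\le\|\mathbf s-\mathbf t\|+|b-c|\,\|\mathbf t\|$. Thus $\Lambda$ is continuous. ∎

## 4. Robust Features for Smooth and Rough Paths

### 4.1 Two Path Spaces

Fix $p\ge1$. Let $\mathcal C^p$ be the set of geometric $p$-rough paths over $V$, started at the identity and defined on arbitrary intervals $[0,T]$. On a given interval, these are the limits of smooth paths, lifted by their first $\lfloor p\rfloor$ iterated integrals, in the $p$-variation metric $d_p$. For $p=1$ they are the absolutely continuous paths. Put
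$$\rho_p(\mathbf x,\mathbf y)=\inf_\tau d_p(\mathbf x,\mathbf y\circ\tau),$$
where the infimum is over increasing bijections between the time intervals.

The statement of the theorem rests on three standard facts.

- **(R1)** The signature $S(x)=(\int dx^{\otimes m})_{m\ge0}$ extends from smooth paths to a map $S:\mathcal C^p\to\mathbf T_1(V)$ that is continuous for $d_p$ and invariant under reparameterization (Lyons and Qian, 2002, Theorems 3.1.2 and 3.1.3).
- **(R2)** $S(\mathbf x)=S(\mathbf y)$ if and only if $\mathbf x$ and $\mathbf y$ are tree-like equivalent, written $\mathbf x\sim_t\mathbf y$ (Boedihardjo et al., 2016).
- **(R3)** Pairing a smooth path with a smooth real path $h$ extends to rough paths $\mathbf x$. It gives a geometric rough path over $\overline V=V\oplus\mathbb R$ that projects to $\mathbf x$, and it is jointly continuous in $\mathbf x$ and $h$, with $h$ measured in $1$-variation (Lyons and Qian, 2002, Section 3.3.3).

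The tensor powers of $\overline V$ are normed as direct sums of those of $V$. We write $\overline{\mathbf x}$ for the pairing with $h(t)=t$. The two settings of CO are treated together, with the following notation.

| | $\mathcal X$ | topology | $W$ | $\sigma:\mathcal X\to\mathbf T_1(W)$ |
|---|---|---|---|---|
| unparameterized | $\mathcal P^p=\mathcal C^p/\!\sim_t$ | induced by $S$ | $V$ | $S(\mathbf x)$ |
| parameterized | $\mathcal C^p$ | $\overline\rho_p(\mathbf x,\mathbf y)=\rho_p(\overline{\mathbf x},\overline{\mathbf y})$ | $\overline V$ | $S(\overline{\mathbf x})$ |

Fact (R2) serves only to identify the points of $\mathcal P^p$ with signatures. The next lemma is well known: see Ree (1958) for the shuffle identity, and Cuchiero et al. (2025) for the argument with time. We include a proof for completeness.

**Lemma 6.** *The map $\sigma$ is continuous and injective. For all $m,n\ge0$ there is a bounded operator $P_{m,n}$ on $W^{\otimes(m+n)}$ with*
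$$\sigma^m(\mathbf x)\otimes\sigma^n(\mathbf x)=P_{m,n}\,\sigma^{m+n}(\mathbf x)\qquad\text{for all }\mathbf x\in\mathcal X.\tag{2}$$

**Proof.** For a smooth path, the left side of (2) is an integral over a product of two simplices. Splitting it according to the order of the $m+n$ times gives (2), with $P_{m,n}$ a sum of permutations of the factors. The identity passes to limits by (R1).

On $\mathcal P^p$, continuity holds by definition and injectivity is (R2). On $\mathcal C^p$, continuity follows from (R1). For injectivity, let $\eta\in\overline V{}'$ be the time coordinate. For $0\le m\le\lfloor p\rfloor$, $j\ge0$ and $a\in(\overline V{}^{\otimes m})'$,
$$\big\langle a\otimes\eta^{\otimes(j+1)},\sigma^{m+j+1}(\mathbf x)\big\rangle=\int_0^T\langle a,\overline{\mathbf x}^m(t)\rangle\,\frac{(T-t)^j}{j!}\,dt .$$
This is Fubini's theorem for smooth paths, and it passes to limits by (R1) and (R3). Taking $m=j=0$ recovers $T$. Polynomials are dense in $C[0,T]$ by Lemma 2, so the integrals determine every $\overline{\mathbf x}^m$, and hence $\mathbf x$. ∎

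### 4.2 The Main Theorem

**Theorem 7 (CO, Theorems 21 and 26).** *Let $\mathcal X$ be either path space, let $\Lambda$ be any tensor normalization on $\mathbf T_1(W)$, and put $\Phi=\Lambda\circ\sigma$. Then:*

1. *$\Phi$ is a continuous injection of $\mathcal X$ into a bounded subset of $\mathbf T_1(W)$.*
2. *$\Phi$ is universal: the functions $\langle\ell,\Phi\rangle$, $\ell\in\mathbf T(W)'$, are dense in $C_b(\mathcal X)$ for the strict topology.*
3. *$\Phi$ is characteristic: a finite regular signed Borel measure $\mu$ on $\mathcal X$ is determined by the integrals $\int\langle\ell,\Phi\rangle\,d\mu$, $\ell\in\mathbf T(W)'$.*
4. *Each statistic $\mu\mapsto\int\langle\ell,\Phi\rangle\,d\mu$ is B-robust: its influence function at every probability measure is bounded.*

**Proof.** Part 1 follows from Lemma 6 and Definition 4.

Let $\mathcal A\subset C_b(\mathcal X)$ be the span of the functions $\langle a,\Phi^m\rangle$, for $m\ge0$ and $a\in(W^{\otimes m})'$. Its elements are of the form $\langle\ell,\Phi\rangle$. It contains $\Phi^0=1$, and it separates points because $\Phi$ is injective. Multiplying (2) by $\lambda(\sigma(\mathbf x))^{m+n}$ gives
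$$\langle a,\Phi^m\rangle\,\langle b,\Phi^n\rangle=\big\langle(a\otimes b)\circ P_{m,n},\,\Phi^{m+n}\big\rangle ,$$
so $\mathcal A$ is an algebra. Parts 2 and 3 now follow from Corollary 3, applied for Part 3 to the difference of two measures.

For Part 4, the influence function is the derivative of the statistic from $\mu$ towards the Dirac mass at $\mathbf x$. By linearity it equals $\langle\ell,\Phi(\mathbf x)\rangle-\int\langle\ell,\Phi\rangle\,d\mu$, which is bounded by Part 1. ∎

**Remark 8.** If $V$ is separable, every finite Borel measure on $\mathcal X$ is regular (Appendix A), so Part 3 applies to all laws of processes. The proof also works for any finer topology on $\mathcal X$. This includes the quotient topology on $\mathcal P^1$, which need not be metrizable (Cass and Turner, 2022).

**Remark 9.** Some argument of Bernstein's strength is unavoidable. With the normalization of Proposition 5, an unparameterized straight line with increment $v\in\mathbb R^d$, $|v|\le1$, has $\Phi=\exp(v/4)$. Part 2 therefore contains Weierstrass's theorem on the unit ball.

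## 5. The Kernel and its MMD

Now let $V=H$, so that $\mathbf T(W)$ is a Hilbert space. Define the robust signature kernel and its maximum mean discrepancy (MMD) by
$$k(\mathbf x,\mathbf y)=\langle\Phi(\mathbf x),\Phi(\mathbf y)\rangle,\qquad d_k(\mu,\nu)=\sup_{\|\ell\|\le1}\Big|\int\langle\ell,\Phi\rangle\,d(\mu-\nu)\Big| .$$
Measures in this section are finite and regular; Appendix A discusses this convention.

**Theorem 10 (compare CO, Theorem 30).** *The kernel $k$ is bounded, continuous and positive definite. Moreover:*

1. *The span of the functions $k(\mathbf x,\cdot)$ is dense in $C_b(\mathcal X)$ for the strict topology.*
2. *The integrals of these functions determine a signed measure.*
3. *$d_k$ is a metric on signed measures, and $d_k(\mu,\nu)^2=\iint k\,d(\mu-\nu)\,d(\mu-\nu)$.*
4. *If $H$ is separable, weak convergence of probability measures implies convergence in $d_k$. The two topologies agree on every weakly compact set of probability measures.*
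5. *Convergence of probability measures in $d_k$ does not imply weak convergence, provided $\dim H\ge1$ in the parameterized case and $\dim H\ge2$ in the unparameterized case.*

CO state Part 4 for finite-dimensional $H$; for general kernels on Polish spaces see Wynne and Duncan (2022). They state Part 5 without a condition on the dimension, but it is false on $\mathcal P^p(\mathbb R)$.

**Proof.** The opening assertions follow from Theorem 7(1) and the definition of $k$.

Projecting $\ell$ onto the closed span of $\Phi(\mathcal X)$ does not change $\langle\ell,\Phi\rangle$. Since $\Phi$ is bounded, $\langle\ell,\Phi\rangle$ is therefore a uniform limit of linear combinations of the $k(\mathbf x,\cdot)$. Parts 1 and 2 follow from Theorem 7.

Put $m_\mu=\int\Phi\,d\mu$. Then $d_k(\mu,\nu)=\|m_\mu-m_\nu\|$, and $\mu\mapsto m_\mu$ is injective by Theorem 7(3). Expanding the squared norm gives Part 3.

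For Part 4, $\mathcal X$ is separable and metrizable (Appendix A), so the weak topology on probability measures is metrizable. If $\mu_n\to\mu$ weakly, then $\mu_n\otimes\mu_n$ and $\mu_n\otimes\mu$ converge weakly to $\mu\otimes\mu$ (Billingsley, 1999, Theorem 2.8). Part 3 then gives $d_k(\mu_n,\mu)\to0$. The last claim holds because a continuous bijection from a compact space to a Hausdorff space is a homeomorphism.

Part 5 and its failure on $\mathcal P^p(\mathbb R)$ are proved in Appendix B. ∎

## 6. Summary

The shuffle identity makes polynomials in the robust signature linear, and boundedness allows its coordinates to serve as biases of coins. Averaging $f$ over the outcomes gives an approximation that is accurate on a compact set and bounded everywhere. Universality and characteristicness follow directly from these two properties.

## Appendix A. Regularity of Measures on Pathspace

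Both path spaces are metrizable, the first through $S$ and the second because the pseudo-metric $\overline\rho_p$ separates points by Lemma 6.

If $V$ is separable, the geometric $p$-rough paths on $[0,1]$ form a Polish space $\Omega$ under $d_p$. By (R1) and (R3), the map $(T,\mathbf x)\mapsto\mathbf x(\cdot/T)$ is a continuous surjection from $(0,\infty)\times\Omega$ onto either path space. Thus $\mathcal X$ is a Souslin space, and in particular separable. Every finite Borel measure on a Souslin space is regular (Bogachev, 2007, Theorem 7.4.3).

Theorem 30 of CO omits the word "regular", but is deduced from their Theorem 26, which requires it. For non-separable $H$ it cannot simply be dropped. Suppose a set $I$ carries a probability measure that is defined on all subsets and vanishes on points; this is a large cardinal hypothesis. Push the measure forward to the lines $x_i\in\mathcal P^p(\ell^2(I))$ whose increments are the basis vectors. The vectors $\Phi(x_i)-\mathbf 1$ are mutually orthogonal, so each $\ell$ annihilates all but countably many of them. This measure then has the same robust moments as the Dirac mass at the constant path.

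## Appendix B. The MMD and Weak Convergence

Let $o$ be the constant path on $[0,1]$. We use Chen's identity: a piecewise linear path with successive increments $v_1,\dots,v_r$ has signature $\exp(v_1)\otimes\cdots\otimes\exp(v_r)$.

### B.1 Parameterized Paths

Let $e\in H$ be a unit vector and let $e_0$ be the time direction. For $n\ge2$, let $x_n$ move linearly from $0$ to $e$ on $[0,1/n]$, return linearly on $[1/n,2/n]$, and rest until time $1$. Then
$$\sigma(x_n)=\exp(e+e_0/n)\otimes\exp(-e+e_0/n)\otimes\exp((1-2/n)e_0)\longrightarrow\exp(e_0)=\sigma(o).$$
The convergence holds at each level, and hence in norm, because level $m$ is bounded by $3^m/m!$. The Dirac masses at $x_n$ therefore converge in $d_k$ to the Dirac mass at $o$.

However, every reparameterization of $x_n$ has an increment equal to $e$, so $\overline\rho_p(x_n,o)\ge1$. The Dirac masses do not converge weakly to the one at $o$.

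### B.2 Unparameterized Paths

CO argue by comparing $p$-variation with $p'$-variation. This does not apply to the topology induced by $S$, which does not depend on $p$. We use instead paths with many vanishing signature levels, a device also used by Cass and Turner (2022).

Take orthonormal $e_1,e_2\in H$ and define
$$g_1=\exp(e_2),\qquad g_{n+1}=\exp(e_1)\otimes g_n\otimes\exp(-e_1)\otimes g_n^{-1}.$$
Each $g_n$ is the signature of a piecewise linear path. By induction, $g_n=\mathbf 1+L_n+(\text{terms of degree}>n)$, where $L_1=e_2$ and $L_{n+1}=e_1\otimes L_n-L_n\otimes e_1$. The coefficient of $e_1^{\otimes(n-1)}\otimes e_2$ in $L_n$ is $1$, so $L_n\neq0$.

Scaling these paths in space, we obtain $x_n$ with $\|S(x_n)-\mathbf 1\|=1$ whose signature vanishes at levels $1,\dots,n-1$. The vectors $\Phi(x_n)-\mathbf 1$ are bounded and vanish at all levels below $n$, so they tend weakly to $0$. By Mazur's lemma, convex combinations of them tend to $0$ in norm.

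Since $\Phi(o)=\mathbf 1$, there are thus probability measures $\mu_j$ supported on $\{x_n:n\ge1\}$ that converge in $d_k$ to the Dirac mass at $o$. The bounded continuous function $\min(1,\|S-\mathbf 1\|)$ has integral $1$ under every $\mu_j$ and vanishes at $o$. So the convergence is not weak.

### B.3 Dimension One

If $H=\mathbb R$, the signature is $\exp(v)$, where $v$ is the total increment, and this identifies $\mathcal P^p$ with $\mathbb R$. Then $\Phi(v)=\exp(h(v))$, where $h=\Phi^1$ is continuous, bounded and injective. Hence $h$ is a homeomorphism onto a bounded open interval.

Convergence in $d_k$ gives convergence of all moments of $h$. By polynomial approximation, the laws of $h$ converge weakly. Since $h$ is an injective open map, the portmanteau theorem shows that the laws of $v$ converge weakly too. Together with Theorem 10(4), this shows that $d_k$ metrizes weak convergence on $\mathcal P^p(\mathbb R)$.
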